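\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\setF}{\mathbb{F}}
\newcommand{\setZ}{\mathbb{Z}}

\begin{document}

\title[Retracts and intermediate shifts of finite type]{Retracts and intermediate shifts of finite type over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a countably infinite amenable group, every factor code from a shift of finite type $X$ onto a subshift $Y$ passes through shifts of finite type whose entropies are dense in $[h(Y),h(X)]$. They can be chosen to be retracts of $X$, so that they lie inside $X$ and inherit its mixing properties. We also determine what survives without amenability. Over every infinite sofic group the entropies of the intermediate subshifts are dense, whereas the finite type statement holds exactly when the group is amenable.
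\end{abstract}

\maketitle

\section{Introduction}

Shub and Weiss \cite{SW} asked how far topological entropy can be lowered by passing to a factor. Lindenstrauss \cite{Lin} showed that for finite dimensional $\setZ$-systems every intermediate value is attained. In symbolic dynamics one would like the factor to remain in the class of the original system, and above all in the class of shifts of finite type. Over $\setZ$ this can be done. After a partial result of Boyle and Tuncel \cite{BT}, it was proved by Hong, Jung and Lee \cite{HJL} that a factor code on a shift of finite type passes through shifts of finite type with a dense set of entropies. Over $\setZ^d$ with $d\ge2$, factors of finite type are much harder to produce. For instance, there are mixing shifts of finite type of large entropy which have no nontrivial full shift as a factor \cite{BPS}.

Let $G$ be a countably infinite amenable group and $\phi:X\to Y$ a factor code between $G$-subshifts. A subshift $Z$ is \emph{intermediate} for $\phi$ if $\phi$ is a composition of factor codes $X\to Z\to Y$. As in \cite{HJL}, put
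\[
\begin{split}
\cS(\phi)&=\{h(Z): Z\text{ is intermediate for }\phi\},\\
\cS_0(\phi)&=\{h(Z): Z\text{ is intermediate for }\phi\text{ and of finite type}\}.
\end{split}
\]
McGoff and Pavlov \cite{MP} proved that $\cS(\phi)$ is dense in $[h(Y),h(X)]$. Their theorem gives no control over whether the intermediate subshifts are of finite type, and it leaves the problem of deciding whether $\cS_0(\phi)$ is dense when $X$ is of finite type. As far as we know, this was open even for $G=\setZ^2$ and $Y$ a single point.

We solve the problem in \S 4, in a stronger form. Put
\[
\cR(\phi)=\{h(\rho(X)): \rho:X\to X\text{ is a code with }\rho\circ\rho=\rho\text{ and }\phi\circ\rho=\phi\}.
\]
The \emph{retract} $\rho(X)$ is intermediate for $\phi$. Being the set of fixed points of $\rho$, it is of finite type whenever $X$ is, so that $\cR(\phi)\subset\cS_0(\phi)$ in that case. Our main result is the following (see Theorem \ref{thm:main}).

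\begin{thm}\label{thm:intro1}
Let $G$ be a countably infinite amenable group and $\phi:X\to Y$ a factor code with $X$ of finite type. Then $\cR(\phi)$, and hence $\cS_0(\phi)$, is dense in $[h(Y),h(X)]$.
\end{thm}

Desai \cite{Des}, for $\setZ^d$, and Bland, McGoff and Pavlov \cite{BMP}, for amenable groups, showed that a shift of finite type has subsystems of finite type with dense entropies, and that its subshift factors have finite type covers of nearly equal entropy. They superimpose a grid or a tiling on $X$ and restrict the ways of filling in the tiles. The resulting shifts need not be factors of $X$, and mixing properties can be lost. Theorem \ref{thm:intro1} yields both statements with any property of $X$ that passes to factors preserved (Corollary \ref{cor:mixing}).

To obtain a factor, the tiling has to be read off from the point of $X$ itself, and it must stay the same when the tiles are refilled. A marker lemma alone does not achieve this, since the markers depend on the symbols that are to be changed. Our starting point is the way around this found in \cite{HJL} for $\setZ$. There the words of a fixed length are ranked, with the strongly self-overlapping ones last, and an occurrence is recorded only if no word of smaller rank occurs nearby. The record is stable under splicing, and its entropy is estimated by passing to the intersection of a decreasing sequence of shifts. In $\setZ$ one recorded word separates left from right. In other groups we need closed walls, and the record may be too periodic to place them. We therefore change the rule: \emph{a pattern is recorded only where the patterns of smaller rank have left the record nearly periodic}. A periodic record costs almost no entropy, so in effect one pays only for the pattern which finally breaks the symmetry.

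For a sofic group with a fixed sofic approximation $\Sigma$, define $\cS(\phi)$ and $\cS_0(\phi)$ using the sofic entropy $h_\Sigma$. A set will be called dense in an interval if its closure contains the interval. We extend the theorem of McGoff and Pavlov to this setting and show that Theorem \ref{thm:intro1} does not extend (see Theorems \ref{thm:sofic} and \ref{thm:gap}).

\begin{thm}\label{thm:intro2}
Let $G$ be a countably infinite group with a sofic approximation $\Sigma$, and consider factor codes $\phi:X\to Y$ with $0\le h_\Sigma(Y)\le h_\Sigma(X)$.
\begin{enumerate}
\item For every such $\phi$, the set $\cS(\phi)$ is dense in $[h_\Sigma(Y),h_\Sigma(X)]$.
\item The set $\cS_0(\phi)$ is dense in this interval for every such $\phi$ with $X$ of finite type if and only if $G$ is amenable.
\end{enumerate}
\end{thm}

\section{Background}

Throughout, $G$ is a countably infinite group with identity $e$, and alphabets are finite. A general reference for amenable and sofic entropy is \cite{KL}. We write $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. For $\delta\le1/2$, a set with $n$ elements has at most $\exp(H(\delta)n)$ subsets of size at most $\delta n$.

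The group acts on $A^G$ by $(gx)_u=x_{ug}$, and a \emph{subshift} is a nonempty closed invariant subset. For finite $L\subset G$, the \emph{$L$-pattern of $x$ at $g$} is $(gx)|_L$. It involves the coordinates in $Lg$, and we say that it \emph{occurs at $g$}. The set of $L$-patterns of points of $X$ is $\B_L(X)$. A subshift $X$ is \emph{of finite type}, with \emph{window} $K$, if it contains every point all of whose $K$-patterns lie in $\B_K(X)$. A \emph{code} is a continuous equivariant map $\phi$ between subshifts. It has a finite \emph{window} $K$, meaning that $\phi(x)_g=\Phi((gx)|_K)$ for some function $\Phi$. A \emph{factor code} is a surjective code. Windows of either kind can be enlarged.

Suppose that $G$ is amenable, and let $(Q_n)$ be a F{\o}lner sequence, so that $|EQ_n\setminus Q_n|/|Q_n|\to0$ for each finite $E$. Then $h(X)=\lim_n|Q_n|^{-1}\log|\B_{Q_n}(X)|$, and the entropy $h(\mu)$ of an invariant probability measure is defined likewise from Shannon entropies. We use the following standard facts. Entropy does not increase under factor codes, and invariant measures lift through them. The number $h(X)$ is the supremum of $h(\mu)$ over the invariant measures on $X$, and also over the ergodic ones. If subshifts $X_k$ decrease to $X$, then $h(X_k)\to h(X)$.

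Let $\mu$ be an invariant measure. A \emph{covariant set} is a measurable map $x\mapsto C(x)\subset G$ with $C(gx)=C(x)g^{-1}$, and its \emph{density} is $d(C)=\mu\{x:e\in C(x)\}$. Clearly $d(EC)\le|E|\,d(C)$. Suppose that, by a covariant rule, every point of $C$ sends a unit mass to each of at least $a$ points, and no point receives more than $b$ units. Then
\begin{equation}\label{eq:transport}
a\cdot d(C)\le b,
\end{equation}
because $e$ sends mass to $g$ with the same probability as $g^{-1}$ sends mass to $e$.

For general $G$, a \emph{model} is a set $\Omega$ with a permutation $v\mapsto g\cdot v$ for each $g\in G$. For finite $E\ni e$, a point $v$ is \emph{$E$-regular} if $g\mapsto g\cdot v$ is injective on $E$ and $g\cdot(g'\cdot v)=(gg')\cdot v$ for all $g,g'\in E$. This forces $e\cdot v=v$. The $E$-pattern of a colouring $a\in A^\Omega$ at $v$ is $(a_{u\cdot v})_{u\in E}$. The group itself, with left multiplication, is a model in which all points are regular.

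A \emph{sofic approximation} is a sequence $\Sigma=(\Omega_n)$ of finite models in which, for each $E$, the proportion of $E$-regular points tends to $1$. Let $\cM_n(X,E,\gamma)$ be the set of colourings of $\Omega_n$ whose $E$-pattern lies in $\B_E(X)$ at all but at most $\gamma|\Omega_n|$ points. The \emph{sofic entropy} of $X$ is
\[
h_\Sigma(X)=\inf_{E,\,\gamma>0}\ \limsup_{n\to\infty}\frac{\log|\cM_n(X,E,\gamma)|}{|\Omega_n|}\in\{-\infty\}\cup[0,\infty).
\]
It is a conjugacy invariant. Amenable groups have sofic approximations, and for them $h_\Sigma=h$ \cite{KL}. From the definition, $h_\Sigma$ is monotone under inclusion and subadditive under products.

Finally, $k\in G$ is a \emph{period} of $w\in A^L$ if $w_u=w_{uk}$ whenever $u,uk\in L$. Following \cite{MP}, we sort patterns by their number of periods. Given a nonempty finite $T\subset G$ and an integer $q$, call $w$ \emph{$(T,q)$-periodic} if it has more than $q$ periods in $T^{-1}T$. This property is kept when $w$ is restricted to a smaller shape, or when a map is applied to its symbols. The next observation is part of the marker lemma in \cite{MP}.

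\begin{lem}\label{lem:overlap}
Suppose that $w$ is not $(T,q)$-periodic, and let $x\in A^G$. Then each $g\in G$ lies in $Tc$ for at most $q$ of the points $c$ at which $w$ occurs in $x$.
\end{lem}
\begin{proof}
Fix one such point $c_0$. For any such $c$, the element $k=cc_0^{-1}$ lies in $T^{-1}T$, and $w_{uk}=x_{ukc_0}=x_{uc}=w_u$ whenever $u$ and $uk$ lie in the shape of $w$.
\end{proof}

\section{Decompositions through subshifts}

For amenable groups, the result on intermediate subshifts reads as follows.

\begin{prop}\cite{MP}\label{prop:MP}
If $G$ is amenable and $\phi:X\to Y$ is a factor code, then $\cS(\phi)$ is dense in $[h(Y),h(X)]$.
\end{prop}

Here we remove amenability. As in \cite{MP}, we join $Y$ to $X$ by a chain of small extensions. What is needed is a count of periodic patterns that makes no use of F{\o}lner sets. The count below allows an arbitrary set of positions, which will also be important in \S 4.

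\begin{lem}\label{lem:count}
Let $A$ be an alphabet, $\epsilon>0$, and $q\ge2$ an integer with
\begin{equation}\label{eq:q}
\frac{1+\log q}{q}\,\log|A|\le\frac\epsilon2 .
\end{equation}
For every nonempty finite $T\subset G$ there is a finite $L\ni e$ with the following property. Let $B$ be a finite set of $L$-regular points in a model $\Omega$. Then the colourings $a\in A^\Omega$ whose $L$-pattern is $(T,q)$-periodic at every point of $B$ have at most $\exp(\epsilon|L\cdot B|)$ distinct restrictions to $B$.
\end{lem}
\begin{proof}
Choose a finite $M\ni e$ with $|T^{-1}T|\log2\le\epsilon|M|/2$, and put $L=M^{-1}MT^{-1}T$. Let $C\subset B$ be maximal such that the sets $M\cdot c$, $c\in C$, are disjoint. Then $|C|\le|L\cdot B|/|M|$. By maximality, for each $v\in B$ there are $c\in C$ and $m,m'\in M$ with $m\cdot v=m'\cdot c$. Regularity gives $v=u\cdot c$ with $u=m^{-1}m'\in M^{-1}M$. Fix such a pair $(u,c)$ for every $v$.

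For a colouring $a$ as in the statement and $c\in C$, let $P_c$ be the set of periods in $T^{-1}T$ of its $L$-pattern at $c$. The number of possible families $(P_c)_{c\in C}$ is at most $2^{|T^{-1}T||C|}\le\exp(\epsilon|L\cdot B|/2)$. Fix one family. If $v=u\cdot c$ as above and $k\in P_c$, then $u,uk\in L$. Hence $a$ takes the value $a_v$ on the whole set
\[
R_v=\{(uk)\cdot c:k\in P_c\}\subset L\cdot B,
\]
which has more than $q$ elements.

Select each point of $L\cdot B$ independently with probability $(\log q)/q$. A given $R_v$ is missed with probability at most $1/q$, and in that case we add one of its points. Taking expectations, we find a set $R$ which meets every $R_v$ and has at most $|L\cdot B|(1+\log q)/q$ elements. It depends only on the fixed family, and $a|_R$ determines $a|_B$. The result follows from \eqref{eq:q}.
\end{proof}

Thus the patterns of a suitable shape are of two kinds. Those of the first kind are cheap one at a time, and those of the second kind are cheap all together.

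\begin{lem}\label{lem:patterns}
Let $G$ have a sofic approximation $\Sigma$, let $A$ be an alphabet and $\epsilon>0$. There are a finite set $F\ni e$, distinct patterns $w_1,\dots,w_N\in A^F$ and a subshift $S\subset\{0,1\}^G$ with $h_\Sigma(S)\le\epsilon$ such that the following hold.
\begin{enumerate}
\item For $x\in A^G$ and $1\le j\le N$, the indicator function of any set of occurrences of $w_j$ in $x$ belongs to $S$.
\item Let $B$ be a finite set of $F$-regular points in a model. The colourings whose $F$-pattern lies outside $\{w_1,\dots,w_N\}$ at every point of $B$ have at most $\exp(\epsilon|F\cdot B|)$ distinct restrictions to $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $q_0$ satisfying \eqref{eq:q}, and a finite set $T_0$ so large that $\delta=q_0/|T_0|<1/2$ and $H(\delta)\le\epsilon$. Let $F$ be the set which Lemma \ref{lem:count} gives for $T_0$ and $q_0$, and let $w_1,\dots,w_N$ be the patterns in $A^F$ that are not $(T_0,q_0)$-periodic. Then (2) holds. By Lemma \ref{lem:overlap}, (1) holds for
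\[
S=\Bigl\{s\in\{0,1\}^G:\sum_{t\in T_0}s_{t^{-1}g}\le q_0\text{ for all }g\in G\Bigr\}.
\]
If $E\supset T_0^{-1}$ and $s\in\cM_n(S,E,\gamma)$, then
\[
|T_0|\sum_{v}s_v=\sum_v\sum_{t\in T_0}s_{t^{-1}\cdot v}\le(q_0+\gamma|T_0|)\,|\Omega_n|.
\]
So $s$ has at most $(\delta+\gamma)|\Omega_n|$ ones, and $h_\Sigma(S)\le H(\delta)$.
\end{proof}

\begin{thm}\label{thm:sofic}
Let $G$ have a sofic approximation $\Sigma$, and let $\phi:X\to Y$ be a factor code with $0\le h_\Sigma(Y)\le h_\Sigma(X)$. Then $\cS(\phi)$ is dense in $[h_\Sigma(Y),h_\Sigma(X)]$.
\end{thm}
\begin{proof}
Let $X\subset A^G$ and $\epsilon>0$, and apply Lemma \ref{lem:patterns}. Write $s^j(x)$ for the indicator function of the set of all occurrences of $w_j$ in $x$. The subshifts
\[
\begin{split}
Z_j&=\{(\phi(x),s^1(x),\dots,s^j(x)):x\in X\}\qquad(0\le j\le N),\\
Z_{N+1}&=\{(\phi(x),s^1(x),\dots,s^N(x),x):x\in X\}
\end{split}
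\]
are intermediate for $\phi$. Here $Z_0=Y$, and $Z_{N+1}$ is conjugate to $X$. We show that
\begin{equation}\label{eq:step}
h_\Sigma(Z_j)\le h_\Sigma(Z_{j-1})+\epsilon\qquad(1\le j\le N+1).
\end{equation}
For $j\le N$ this follows from $Z_j\subset Z_{j-1}\times S$.

For the last step let $E\supset F$ and $\gamma<1/4$, and take $(b,a)\in\cM_n(Z_{N+1},E,\gamma)$, where $a$ is the last component. Then $b\in\cM_n(Z_N,E,\gamma)$. Call $v$ \emph{exceptional} if it is not $F$-regular, or if the $E$-pattern of $(b,a)$ at $v$ is not in $\B_E(Z_{N+1})$. For large $n$ at most $2\gamma|\Omega_n|$ points are exceptional. At any other point $v$, the symbol $b_v$ tells which $w_j$, if any, is the $F$-pattern of $a$. If there is such a $w_j$, it determines $a_v$. The remaining nonexceptional points form a set to which Lemma \ref{lem:patterns} (2) applies. Specifying in turn $b$, the exceptional set, the values of $a$ on it, and the other values of $a$, we get
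\[
|\cM_n(Z_{N+1},E,\gamma)|\le|\cM_n(Z_N,E,\gamma)|\,\exp\bigl((H(2\gamma)+2\gamma\log|A|+\epsilon)|\Omega_n|\bigr).
\]
Letting $E$ increase to $G$ and $\gamma$ decrease to $0$ proves \eqref{eq:step}.

Given $t\in[h_\Sigma(Y),h_\Sigma(X)]$, take the least $j$ with $h_\Sigma(Z_j)\ge t$. By \eqref{eq:step} we have $h_\Sigma(Z_j)\le t+\epsilon$.
\end{proof}

\section{Decompositions through shifts of finite type}

In this section $G$ is amenable. The one-dimensional theorem rests on the following statement about the lower end of the interval.

\begin{prop}\cite{HJL}\label{prop:HJL}
Let $G=\setZ$, and let $\phi:X\to Y$ be a factor code with $X$ of finite type. Then $\inf\cS_0(\phi)=h(Y)$.
\end{prop}

Proposition \ref{prop:retract} below proves this for every $G$, with $\cR(\phi)$ in place of $\cS_0(\phi)$. We prepare for it with two lemmas. The first is a quantitative form of the known fact that ergodic actions of positive entropy have finite stabilizers \cite{Wei,Mey}.

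\begin{lem}\label{lem:stabilizer}
Let $A$, $\epsilon$ and $q$ be as in Lemma \ref{lem:count}, and let $\nu$ be an invariant measure on $A^G$. If almost every point is fixed by more than $q$ elements of $G$, then $h(\nu)\le\epsilon$.
\end{lem}
\begin{proof}
Let $0<\eta<1/2$. For a large enough finite set $T\ni e$, the covariant set
\[
B(x)=\{g: gx\text{ is fixed by more than }q\text{ elements of }T^{-1}T\}
\]
has density at least $1-\eta$. Let $L$ be given by Lemma \ref{lem:count}. The $L$-pattern of $x$ is $(T,q)$-periodic at each point of $B(x)$. For finite $Q$, we describe $x|_Q$ by giving first $B\cap Q$, then $x$ on $B\cap Q$, and then $x$ on $Q\setminus B$. So the Shannon entropy of $x|_Q$ is at most $H(\eta)|Q|+\epsilon|LQ|+\eta|Q|\log|A|$. Divide by $|Q|$, pass to the limit along a F{\o}lner sequence, and let $\eta\to0$.
\end{proof}

Fix an alphabet $A$ and $\epsilon>0$, and take $F$, $w_1,\dots,w_N$ and $S$ from Lemma \ref{lem:patterns}. Put $D=\{0,1,\dots,N\}$, and fix $q\ge2$ satisfying \eqref{eq:q} with $D$ in place of $A$. For $z\in D^G$, let $z^{<j}$ be the result of replacing every symbol $\ge j$ by $0$. Once a nonempty finite set $T$ is given, we define for finite $L\subset G$
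\[
B_L(z)=\bigcup\{Tc:\text{the $L$-pattern of $z$ at $c$ is $(T,q)$-periodic}\}.
\]
This is the region where $z$ looks periodic. Note that
\begin{equation}\label{eq:monotone}
B_{L'}(z)\subset B_L(z)\subset B_L(z^{<j})\qquad\text{whenever }L\subset L'.
\end{equation}
The second lemma constructs the record described in \S 1. Its entropy bound depends on neither $N$ nor $T$.

\begin{lem}\label{lem:record}
For every nonempty finite $T\subset G$ there are finite sets $\{e\}=L_0\subset L_1\subset\dots\subset L_N$ and a code $\theta:A^G\to D^G$ with $h(\theta(A^G))<3\epsilon$ having the following property. For $x\in A^G$ and $z\in D^G$, we have $z=\theta(x)$ if and only if, for all $g\in G$ and $1\le j\le N$,
\begin{equation}\label{eq:rule}
z_g=j\iff w_j\text{ occurs at $g$ in $x$, and }g\in B_{L_j}(z^{<j}).
\end{equation}
\end{lem}
\begin{proof}
Let $\theta_0(x)$ be identically $0$. Given $\theta_{j-1}$ and $L_j$, define a code $\theta_j$ by
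\[
\theta_j(x)_g=
\begin{cases}
j&\text{if $w_j$ occurs at $g$ in $x$ and $g\in B_{L_j}(\theta_{j-1}(x))$,}\\
\theta_{j-1}(x)_g&\text{otherwise,}
\end{cases}
\]
and put $\theta=\theta_N$. The patterns $w_j$ are distinct, so only zeros are ever overwritten, and $\theta(x)^{<j}=\theta_{j-1}(x)$. Hence $z=\theta(x)$ satisfies \eqref{eq:rule}. Conversely, if $z$ satisfies \eqref{eq:rule}, then $z^{<j+1}=\theta_j(x)$ by induction on $j$, so $z=\theta(x)$.

It remains to choose the sets $L_j$. Suppose that $X'=\theta_{j-1}(A^G)$ has entropy less than $3\epsilon$, as it does for $j=1$. For finite $L$ consider the subshift
\[
Z_L=\{(z,s)\in X'\times S: g\in B_L(z)\text{ whenever }s_g=1\}.
\]
If we take $L_j=L$, then $\theta_j(A^G)$ embeds in $Z_L$ by Lemma \ref{lem:patterns} (1), with $s$ marking the symbols $j$. As $L$ runs through a sequence increasing to $G$, the subshifts $Z_L$ decrease to a subshift $Z_\infty$.

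Let $(z,s)\in Z_\infty$ and $s_g=1$. Since $T^{-1}g$ is finite, there is $c\in T^{-1}g$ at which the $L$-pattern of $z$ is $(T,q)$-periodic for every $L$. Since $T^{-1}T$ is finite, more than $q$ of its elements are periods for every $L$, and they fix $cz$. So $z$ is also fixed by more than $q$ elements.

Now let $\nu$ be an ergodic measure on $Z_\infty$. If $s$ vanishes identically almost surely, then $h(\nu)\le h(X')$. Otherwise $s$ almost surely contains a $1$. By Lemma \ref{lem:stabilizer} the first marginal of $\nu$ then has entropy at most $\epsilon$, and $h(\nu)\le\epsilon+h(S)\le2\epsilon$. Therefore
\[
\lim_Lh(Z_L)=h(Z_\infty)\le\max\{h(X'),2\epsilon\}<3\epsilon,
\]
and we may choose $L_j\supset L_{j-1}$ with $h(Z_{L_j})<3\epsilon$.
\end{proof}

The window of $\theta$ may be far larger than $T$. However, once $z$ is given, condition \eqref{eq:rule} at $g$ involves $x$ only on $Fg$, and $F$ was fixed before $T$. This is what allows tiles of shape $T$ to be refilled without disturbing the record.

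\begin{prop}\label{prop:retract}
Let $\phi:X\to Y$ be a factor code with $X\subset A^G$ of finite type, and let $\epsilon>0$. There is a code $\rho:X\to X$ with $\rho\circ\rho=\rho$, $\phi\circ\rho=\phi$ and $h(\rho(X))\le h(Y)+7\epsilon$.
\end{prop}
\begin{proof}
We keep the notation fixed before Lemma \ref{lem:record}. Choose $n_0$ such that $m^{1+\log_2m}\le\exp(\epsilon m)$ for all $m\ge n_0$. Let $K\supset F$ be a window for both $X$ and $\phi$ with $|K|\ge n_0$, and let $\Phi$ be the local rule of $\phi$. Put $J=KK^{-1}$ and $\eta=\epsilon/\log(2|A|)$. By amenability there is a nonempty finite set $T$ with
\begin{equation}\label{eq:folner}
|J|\,|\partial T|\le\frac{\eta^2}{q}|T|,\qquad\text{where }\partial T=\{t\in T:Jt\not\subset T\}.
\end{equation}
Apply Lemma \ref{lem:record} to $T$. For $x\in X$ write $y=\phi(x)$, $z=\theta(x)$ and $B=B_{L_N}(z)$.

We first place tiles, using $z$ alone. The procedure is the greedy covering of Ornstein and Weiss \cite{OW}, carried out one pattern at a time as in Krieger's marker lemma \cite{Kri}. List the patterns in $D^{L_N}$ that are not $(T,q)$-periodic as $p_1,\dots,p_r$. Put $C_0=\emptyset$,
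\[
C_i=C_{i-1}\cup\{c: p_i\text{ occurs at $c$ in $z$, and }|Tc\setminus TC_{i-1}|\ge\eta|T|\},
\]
and
\[
C=C_r,\qquad I=TC\setminus(\partial T)C.
\]
These are covariant sets determined by $z$ through local rules. Join $u,v\in I$ when $u\in Jv$, and call the connected components \emph{islands}. Each set $Kg$ meets at most one island. If $c\in C$ and $v\in I\cap Tc$, then $v\notin(\partial T)c$, so $Jv\subset Tc$. It follows that each island lies in a single tile $Tc$.

\begin{claim}\label{claim:density}
Let $U=G\setminus(TC\cup B)$ and $V=U\cup J(\partial T)C$. Then $V$ contains $G\setminus(I\cup B)$ and every island with fewer than $n_0$ points. Moreover, $d(V)\le2\eta$ for every invariant measure on $X$.
\end{claim}
\begin{proof}
The first inclusion is clear. If $v\in I\setminus J(\partial T)C$, then $Jv$ lies in $TC$ and misses $(\partial T)C$. So $Jv$ lies in the island of $v$, which has at least $|J|\ge n_0$ points.

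Let each $c\in C_i\setminus C_{i-1}$ send a unit mass to every point of $Tc\setminus TC_{i-1}$. A point receives mass only at the stage $i$ at which it is first covered, and then at most $q$ units by Lemma \ref{lem:overlap}. By \eqref{eq:transport} we have $\eta|T|\,d(C)\le q$, and \eqref{eq:folner} gives $d(J(\partial T)C)\le\eta$.

Next let each $v\in U$ send a unit mass to every $c\in T^{-1}v$. As $v\notin B$, some $p_i$ occurs at $c$. As $v\notin TC$, we have $c\notin C_i$, and hence $|Tc\setminus TC|<\eta|T|$. So $c$ receives fewer than $\eta|T|$ units, and $d(U)\le\eta$ by \eqref{eq:transport}.
\end{proof}

Let $\xi$ be the configuration obtained from $x$ by replacing the symbols on $I$ with a blank.

\begin{claim}\label{claim:product}
Each island $P$ carries a set $\cF_P\subset A^P$, determined by $(y,z,\xi)$ through a covariant local rule, with the following property. A point $x'\in A^G$ that equals $x$ off $I$ satisfies
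\begin{equation}\label{eq:same}
x'\in X,\qquad\phi(x')=y,\qquad\theta(x')=z
\end{equation}
if and only if $x'|_P\in\cF_P$ for every island $P$.
\end{claim}
\begin{proof}
Say that $x'$ \emph{passes the test at $g$} if its $K$-pattern at $g$ lies in $\B_K(X)$ and is sent to $y_g$ by $\Phi$, and if \eqref{eq:rule} holds for $x'$ and $z$ at $g$ for all $j$. By Lemma \ref{lem:record}, \eqref{eq:same} holds exactly when $x'$ passes all tests. With $y$ and $z$ fixed, the test at $g$ involves $x'$ only on $Kg$. If $Kg$ misses $I$, then $x'$ passes it because $x$ does. Otherwise $Kg$ meets exactly one island $P$, and the test involves only $x'|_P$ and nonblank symbols of $\xi$. Let $\cF_P$ be the set of fillings of $P$ which pass the tests at all $g\in K^{-1}P$. The rule is local since $P\subset TT^{-1}v$ for any $v\in P$.
\end{proof}

We now refill the islands canonically. Some care is needed because an island may have symmetries when $G$ has torsion. Fix a linear order on the set of all patterns over $A$ of finite shape. For $f\in A^P$ and $v\in P$, define $f^v\in A^{Pv^{-1}}$ by $(f^v)_u=f_{uv}$. Let $f^*$ be the least of the patterns $f^v$, and let $R(f)=\{v\in P:f^v=f^*\}$ be the set of \emph{roots} of $f$. The pair $(R(f),f^*)$ determines $f$.

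If $v$ is a root, then $R(f)=v\Gamma$, where
\[
\Gamma=\{k\in G:Pk=P\text{ and }f_{uk}=f_u\text{ for all }u\in P\}.
\]
This is a subgroup contained in $v^{-1}P$, so it is generated by at most $\log_2|P|$ elements of $v^{-1}P$. Hence, for a given $P$, there are at most $|P|^{1+\log_2|P|}$ possible sets of roots.

Define $\rho(x)$ to equal $x$ off $I$. On an island $P$, let it be the filling $f\in\cF_P$ for which $f^*$ is least, subject to $R(f)=R(x|_P)$. There is such a filling because $x|_P\in\cF_P$. Let $R$ be the union of the sets $R(x|_P)$ over all islands, and define a code $\psi$ on $X$ by
\[
\psi(x)=(y,z,\xi,1_R).
\]
By Claim \ref{claim:product}, $\rho(x)$ is obtained from $\psi(x)$ by a code, and $x'=\rho(x)$ satisfies \eqref{eq:same}. In particular $\rho(x)$ has the same islands as $x$, and so $\psi(\rho(x))=\psi(x)$. It follows that $\rho\circ\rho=\rho$ and $\phi\circ\rho=\phi$.

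Since $\rho(X)$ is a factor of $\psi(X)$, it remains to bound $h(\psi(X))$. Let $\mu$ be an invariant measure on $X$. There is a finite $E\supset F$ such that, for every finite $Q$, the islands meeting $Q$ lie in $EQ$, and $z|_{EQ}$ determines these islands, $B\cap Q$ and $V\cap Q$. Given $z|_{EQ}$, Claim \ref{claim:density} shows that $\xi|_Q$ and $R\cap Q$ can be recovered from the following data.
\begin{enumerate}
\item[(a)] The restriction of $x$ to $B\cap Q$. Let $g\in B$. If $z_g=j\ne0$, then $x_g=(w_j)_e$ is known. If $z_g=0$, then no $w_j$ occurs at $g$ in $x$, by \eqref{eq:monotone} and \eqref{eq:rule}. By Lemma \ref{lem:patterns} (2) there are at most $\exp(\epsilon|EQ|)$ possibilities.
\item[(b)] The roots of the islands that meet $Q$ and have at least $n_0$ points. By the choice of $n_0$ there are at most $\exp(\epsilon|EQ|)$ possibilities.
\item[(c)] The restrictions of $x$ and $1_R$ to $V\cap Q$. There are at most $(2|A|)^{|V\cap Q|}$ possibilities, and the expected logarithm of this number is at most $2\eta|Q|\log(2|A|)=2\epsilon|Q|$.
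\end{enumerate}
So the Shannon entropy of $\psi(x)|_Q$ is at most
\[
\log|\B_Q(Y)|+\log|\B_{EQ}(\theta(A^G))|+2\epsilon|EQ|+2\epsilon|Q|.
\]
Along a F{\o}lner sequence this gives $h(\psi_*\mu)\le h(Y)+3\epsilon+4\epsilon$. Every invariant measure on $\psi(X)$ has the form $\psi_*\mu$, so $h(\psi(X))\le h(Y)+7\epsilon$.
\end{proof}

The passage from the lower end to the whole interval is the same as in \cite{HJL}.

\begin{thm}\label{thm:main}
If $X$ is of finite type and $\phi:X\to Y$ is a factor code, then $\cR(\phi)$ is dense in $[h(Y),h(X)]$.
\end{thm}
\begin{proof}
Let $t\in[h(Y),h(X)]$ and $\epsilon>0$. By Theorem \ref{thm:sofic} (or Proposition \ref{prop:MP}), we can write $\phi=\phi_2\circ\phi_1$ with factor codes such that $Y'=\phi_1(X)$ satisfies $|h(Y')-t|\le\epsilon$. Apply Proposition \ref{prop:retract} to $\phi_1$. The resulting $\rho$ satisfies $\phi_1\circ\rho=\phi_1$, so $\phi\circ\rho=\phi$ and $\phi_1$ maps $\rho(X)$ onto $Y'$. Thus $h(Y')\le h(\rho(X))\le h(Y')+7\epsilon$, and $|h(\rho(X))-t|\le8\epsilon$.
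\end{proof}

A retract is at once a subsystem and a factor. Applying Theorem \ref{thm:main} to the code onto a point and to a general $\phi$, we obtain the following.

\begin{cor}\label{cor:mixing}
Let $X$ be a shift of finite type with a property $(*)$ that passes to subshift factors, such as mixing, strong irreducibility, or being a factor of a full shift.
\begin{enumerate}
\item The shifts of finite type with $(*)$ that are both subsystems and factors of $X$ have entropies dense in $[0,h(X)]$.
\item For every factor code $\phi:X\to Y$ and $\epsilon>0$, there is a shift of finite type $Z\subset X$ with $(*)$ such that $\phi(Z)=Y$ and $h(Z)<h(Y)+\epsilon$.
\end{enumerate}
\end{cor}

\begin{rem}
(1) The sets $\cR(\phi)$ and $\cS_0(\phi)$ are countable, so they cannot fill a nondegenerate interval.

(2) The endpoint $h(Y)$ need not lie in $\cR(\phi)$, even for $G=\setZ$. Marcus, Petersen and Williams \cite{MPW} gave a factor code on an irreducible shift of finite type whose restriction to a subsystem of finite type is never both finite-to-one and onto. A retract of entropy $h(Y)$ would be irreducible, and would therefore give such a restriction.
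\end{rem}

\section{Decompositions over nonamenable groups}

The code $\rho$ of \S 4 lowers entropy by changing a point on finite islands. Over a nonamenable group, a shift of finite type can have positive entropy and admit no finite changes at all. The example below is an expander code in the sense of Sipser and Spielman \cite{SS}. A closely related linear construction appears in the work of Bartholdi and Kielak \cite{BK}.

\begin{lem}\label{lem:expander}
Let $G$ be nonamenable, with a sofic approximation $\Sigma$. There is a shift of finite type $W$ such that any two points of $W$ which agree outside a finite set are equal, and $h_\Sigma(W^m)\ge m\log2$ for all $m\ge1$.
\end{lem}
\begin{proof}
Let $\lambda$ be the left regular representation on $\ell^2(G)$. By Kesten's theorem \cite{Kes}, the average of $\lambda$ over some finite symmetric set has norm less than $1$. Expanding a high power of this average, we get $s_1,\dots,s_l\in G$, not necessarily distinct, with $\|\sum_i\lambda(s_i)\|\le l/3$. Let $p>l$ be prime, $k=\lfloor l/3\rfloor$, and
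\[
\cC=\Bigl\{c\in\setF_p^l:\sum_{i=1}^l i^t c(i)=0\text{ for }0\le t<k\Bigr\}.
\]
By the Vandermonde determinant, each nonzero element of $\cC$ has at least $k+1>l/3$ nonzero entries. Define
\[
W=\bigl\{x\in(\setF_p^l)^G: x_g\in\cC\text{ and }(x_{s_ig}(i))_{i=1}^l\in\cC\text{ for all }g\in G\bigr\}.
\]

Since $W$ is linear, for the first assertion it suffices to rule out a nonzero $x\in W$ of finite support. Let $U$ be the set of $g$ with $x_g\ne0$, let $V$ be the set of $g$ with $(x_{s_ig}(i))_i\ne0$, and let $n$ be the number of pairs $(g,i)$ with $x_g(i)\ne0$. Then $n>l|U|/3$ and $n>l|V|/3$. On the other hand,
\[
n\le|\{(g,i):g\in V,\ s_ig\in U\}|=\sum_i\langle\lambda(s_i)1_V,1_U\rangle\le\frac l3\sqrt{|U||V|},
\]
which is a contradiction.

Now consider the colourings $a$ of $\Omega_n$ with $a_v\in\cC$ and $(a_{s_i\cdot v}(i))_i\in\cC$ for all $v$. They form a vector space of dimension at least $(l-2k)|\Omega_n|\ge|\Omega_n|$. Given a finite $E$, compactness provides a finite $E'\supset E$ such that every $E'$-pattern obeying all the defining equations of $W$ supported in $E'$ restricts to an element of $\B_E(W)$. So at every point that is regular for $E'\cup\{e,s_1,\dots,s_l\}$, the $E$-pattern of each of these colourings lies in $\B_E(W)$. For any $\gamma>0$ and large $n$, all $m$-tuples of them therefore belong to $\cM_n(W^m,E,\gamma)$. Hence $h_\Sigma(W^m)\ge m\log p$.
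\end{proof}

\begin{thm}\label{thm:gap}
Let $G$ be nonamenable, with a sofic approximation $\Sigma$, and let $r>0$. There is a factor code $\phi:X\to Y$, with $X$ of finite type and $h_\Sigma(Y)\ge0$, such that every intermediate shift of finite type $Z$ satisfies $h_\Sigma(Z)\ge h_\Sigma(Y)+r$.
\end{thm}
\begin{proof}
Let $W\subset A^G$ be as in Lemma \ref{lem:expander}, and choose $m$ with $m\log2\ge\log(1+m|A|)+r$. Put $X=W^m\times\{0,1,\dots,m\}^G$. For $x=(x^1,\dots,x^m)\in W^m$ and $j\in\{0,\dots,m\}^G$ define
\[
\phi(x,j)_g=
\begin{cases}
0&\text{if }j_g=0,\\
(i,x^i_g)&\text{if }j_g=i\ne0,
\end{cases}
\]
and let $Y=\phi(X)$. Since $Y$ has a fixed point and at most $1+m|A|$ symbols, $0\le h_\Sigma(Y)\le\log(1+m|A|)$.

Suppose that $\phi=\phi_2\circ\phi_1$ with $Z=\phi_1(X)$ of finite type. It is enough to show that $\phi_1$ is injective on $W^m\times\{0\}$, for then $h_\Sigma(Z)\ge m\log2$. If it is not, then after a translation there are $x,\bar x\in W^m$ and an index $i$ with
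\[
\phi_1(x,0)=\phi_1(\bar x,0)=:z^0\qquad\text{and}\qquad x^i_e\ne\bar x^i_e.
\]
Let $K\ni e$ be a window for both $Z$ and $\phi_2$. Let $j$ equal $i$ at $e$ and $0$ elsewhere. Then $z=\phi_1(x,j)$ agrees with $z^0$ outside a finite set $P\ni e$. Let $\bar j$ equal $0$ on a finite set and $i$ elsewhere, the finite set being so large that $\bar z=\phi_1(\bar x,\bar j)$ agrees with $z^0$ on $KK^{-1}P$.

Define $z'$ to be $z$ on $P$ and $\bar z$ off $P$. On a set $Kg$ that meets $P$ we have $z'=z$, and on any other $Kg$ we have $z'=\bar z$. Hence $z'\in Z$. The point $y=\phi_2(z')$ satisfies $y_e=(i,x^i_e)$, and $y_g=(i,\bar x^i_g)$ for all but finitely many $g$. In any $\phi$-preimage of $y$, the $i$-th component is then a point of $W$ which agrees with $\bar x^i$ outside a finite set and differs from it at $e$. This contradicts Lemma \ref{lem:expander}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
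Part (1) is Theorem \ref{thm:sofic}, and the amenable case of (2) is Theorem \ref{thm:main}. For nonamenable $G$ take $\phi$ from Theorem \ref{thm:gap}. Since $X$ is itself intermediate, the interval $[h_\Sigma(Y),h_\Sigma(X)]$ contains $[h_\Sigma(Y),h_\Sigma(Y)+r)$, and $\cS_0(\phi)$ has no element below $h_\Sigma(Y)+r$.
\end{proof}

In Theorem \ref{thm:gap} the subshift $Y$ is not of finite type, and we do not know the answer to the following.

\begin{question}
Let $G$ be nonamenable and sofic, and let $X$ be a shift of finite type with $h_\Sigma(X)>0$. Are the entropies of the finite type factors of $X$ dense in $[0,h_\Sigma(X)]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} L. Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D. Kielak, J. Eur. Math. Soc. \textbf{21} (2019), 3191--3197.

\bibitem{BMP} R. Bland, K. McGoff and R. Pavlov, \emph{Subsystem entropies of shifts of finite type and sofic shifts on countable amenable groups}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2201.01991.

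\bibitem{BPS} M. Boyle, R. Pavlov and M. Schraudner, \emph{Multidimensional sofic shifts without separation and their factors}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4617--4653.

\bibitem{BT} M. Boyle and S. Tuncel, \emph{Infinite-to-one codes and Markov measures}, Trans. Amer. Math. Soc. \textbf{285} (1984), 657--684.

\bibitem{Des} A. Desai, \emph{Subsystem entropy for $\setZ^d$ sofic shifts}, Indag. Math. (N.S.) \textbf{17} (2006), 353--359.

\bibitem{HJL} S. Hong, U. Jung and I.-J. Lee, \emph{Decompositions of factor codes and embeddings between shift spaces with unequal entropies}, Ergodic Theory Dynam. Systems \textbf{33} (2013).

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic theory: independence and dichotomies}, Springer Monographs in Mathematics, Springer, 2016.

\bibitem{Kes} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

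\bibitem{Kri} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{Lin} E. Lindenstrauss, \emph{Lowering topological entropy}, J. Anal. Math. \textbf{67} (1995), 231--267.

\bibitem{MPW} B. Marcus, K. Petersen and S. Williams, \emph{Transmission rates and factors of Markov chains}, Contemp. Math. \textbf{26} (1984), 279--293.

\bibitem{MP} K. McGoff and R. Pavlov, \emph{Ubiquity of entropies of intermediate factors}, J. Lond. Math. Soc. \textbf{104} (2021); arXiv:2005.05198.

\bibitem{Mey} T. Meyerovitch, \emph{Positive sofic entropy implies finite stabilizer}, Entropy \textbf{18} (2016), article 263.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Anal. Math. \textbf{48} (1987), 1--141.

\bibitem{SW} M. Shub and B. Weiss, \emph{Can one always lower topological entropy?}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 535--546.

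\bibitem{SS} M. Sipser and D. Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1710--1722.

\bibitem{Wei} B. Weiss, \emph{Actions of amenable groups}, Topics in dynamics and ergodic theory, London Math. Soc. Lecture Note Ser., vol. 310, Cambridge Univ. Press, 2003, 226--262.

\end{thebibliography}

\end{document}
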